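# Exact inequalities for the critical exponents of the three-dimensional XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact inequalities for the classical XY model on an $L\times L\times L$ periodic lattice. They hold at every size and temperature, so they need no corrections to scaling. Read through the usual scaling forms, they bound the dimensions $\Delta_q$ of the operators $e^{iq\theta}$ by $\Delta_2\le 3/2$ and $\Delta_1+\Delta_3\le 3$. For the correlation-length exponent they give $1+\Delta_2-4\Delta_1\le 1/\nu\le 3-\Delta_2$. We also show that the part of the susceptibility slope carried by pivotal edges has exponent at most $7/4$. These results improve what is proved about the exponents. They do not improve the best numerical value of $\nu$.

## I. INTRODUCTION

The superfluid transition of $^4$He is the most precise test of the three-dimensional (3D) XY universality class. Specific-heat data taken in microgravity give $\nu_{\rm exp}=0.6709(1)$ through hyperscaling [1]. Lan, Hsieh and Kao [2] obtained $\nu=0.67098(16)$ from Monte Carlo data with $L\le160$, fitted without corrections to scaling. Later work does not support this agreement with experiment. Simulations of improved models give $1/\nu=1.48872(5)$, or $\nu\simeq0.67172$ [3], and the conformal bootstrap gives $\nu=0.671754(99)$ [4]. The dimensions $\Delta_2$ and $\Delta_3$, which govern twofold and threefold anisotropy, are also known numerically [4,5].

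Much less has been proved. The infrared bound [6] and the Simon–Lieb–Rivasseau inequality [7] give $1/2\le\Delta_1\le1$, where $\Delta_1=(1+\eta)/2$. Standard correlation inequalities give $\nu\ge1/2$ and $q\Delta_1\le\Delta_q\le q^2\Delta_1$. These bounds do not decide whether either anisotropy is relevant. For the Ising model, random currents also give lower bounds on the temperature derivative [11] and further results on the exponents [12]. Those proofs do not carry over to the XY model, where sharpness of the transition is listed as open [13].

Here we prove three sets of inequalities that, to our knowledge, are new. The first forces both anisotropies to be relevant. The second bounds the slope of the susceptibility from below, and hence bounds $\nu$ from above in terms of $\Delta_1$ and $\Delta_2$. The third gives an explicit exponent for one part of that slope. It falls short of an unconditional numerical bound on $\nu$, and we state what is missing. No simulations are used.

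Section II sets up two exact expansions. Section III derives the inequalities and compares them with published estimates. Section IV concludes.

## II. MODEL AND METHOD

The lattice is periodic, with $V=L^3$ sites and $L\ge3$. Write $z_x=e^{i\theta_x}$ and $K=1/T$. The Boltzmann weight is

$$\exp\Big[K\sum_{\langle x,y\rangle}\cos(\theta_x-\theta_y)+h\sum_x\cos\theta_x\Big],\qquad 0\le h\le1 .$$

In a field we study $M_q=\langle\cos q\theta_0\rangle$, with $M=M_1$. At $h=0$ we use

$$G(x,y)=\langle z_x\bar z_y\rangle,\quad \chi=\sum_xG(0,x),\quad F=\sum_xe^{ikx_1}G(0,x),\quad \tau=\sum_{x,y}\langle z_xz_y\bar z_u\bar z_v\rangle .$$

Here $k=2\pi/L$, and $uv$ is a fixed bond with $v=u+e_1$. The exponents are defined by the scaling forms at $T_c$,

$$\chi,\,F\sim L^{3-2\Delta_1},\qquad \frac{\partial_K\chi}{\chi}\sim L^{1/\nu},\qquad \frac{\tau}{\chi}\sim L^{3-\Delta_2},\qquad M_q\big|_{L=\infty}\sim h^{\Delta_q/(3-\Delta_1)}. \tag{1}$$

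We use Eq. (1) only to translate inequalities into exponents.

The one external input to the proofs is Ginibre's theorem [8]. For arbitrary nonnegative couplings and fields, and integer vectors $a,b$, it states that $\langle\cos a\cdot\theta\rangle\ge0$ and $\mathrm{Cov}(\cos a\cdot\theta,\cos b\cdot\theta)\ge0$.

**Walks.** The first expansion is that of Brydges, Fröhlich and Spencer [9]. Replace $z_x$ by $\zeta_x=\sqrt{s_x}\,z_x$ in the Boltzmann weight. Let $Z(s)$ be the partition function, set to zero if some $s_x<0$. Checking monomials shows that, for entire $f(\zeta,\bar\zeta)$,

$$\int \zeta_x f\,d\theta_x\Big|_{s_x}=\int_0^{s_x}dt\int\frac{\partial f}{\partial\bar\zeta_x}\,d\theta_x\Big|_{s_x-t}. \tag{2}$$

Acting on the Boltzmann weight, the derivative produces $h/2+(K/2)\sum_{y\sim x}\zeta_y$.

Iterating Eq. (2) generates nearest-neighbor walks $\gamma$. Each step carries a factor $K/2$, and each visit to a site carries a holding time with Lebesgue measure. This measure is invariant under reversal of the walk. Let $t^\gamma_x$ be the total time spent at $x$, and set

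$$\rho(\gamma_1,\dots,\gamma_n)=Z\Big(1-\sum_it^{\gamma_i}\Big)\Big/Z(1).$$

The series converge, because $n$ visits to a site fill a simplex of volume at most $1/n!$. We obtain

$$\langle z_{x_1}\cdots z_{x_n}\rangle=(h/2)^n\int\rho(\gamma_1,\dots,\gamma_n), \tag{3}$$

where $\gamma_i$ starts at $x_i$ and ends anywhere. In the same way,

$$\int_{\gamma:x\to y}\frac{Z(s-t^\gamma)}{Z(s)}=\langle\zeta_x\bar\zeta_y\rangle_s-\langle\zeta_x\zeta_y\rangle_s . \tag{4}$$

By Ginibre's theorem, the expectation of any monomial in $\zeta,\bar\zeta$ is nonnegative and increases with $s$. Expanding one factor of $z_0^q$ therefore gives $M_q\le MM_{q-1}\le M^q$. The same theorem gives $\partial^2\ln Z/\partial s_x\partial s_y\ge0$ for $x\ne y$. Hence

$$\rho(\gamma)\rho(\gamma')\le\rho(\gamma,\gamma')\quad\text{if }\gamma\text{ and }\gamma'\text{ share no site}. \tag{5}$$

At $h=0$, let $R(xy,uv)$ be the integral of $\rho(\gamma,\gamma')$ over $\gamma:x\to y$ and $\gamma':u\to v$. For any four sites,

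$$\langle z_x\bar z_yz_u\bar z_v\rangle=R(xy,uv)+R(xv,uy),\qquad R(xy,uv)\le G(x,y)G(u,v). \tag{6}$$

**Orientations.** The second expansion is Ginibre's duplication, written for currents at $h=0$. Expand each bond factor in powers of $z_x\bar z_y$ and $\bar z_xz_y$. Then $Z\langle e^{ia\cdot\theta}\rangle$ is a sum over directed multigraphs with divergence $a$.

Take a red copy with divergence $a$ and a blue copy with divergence $b$, and let $N$ be their total undirected multigraph. Each edge of $N$ has a color and a direction. These data are equivalent to two orientations of $N$: the actual one, and the one with all blue edges reversed. Therefore

$$\langle e^{ia\cdot\theta}\rangle\langle e^{ib\cdot\theta}\rangle=\sum_Nw(N)\,O_N(a+b)\,O_N(a-b),\qquad w(N)=\frac1{Z^2}\prod_e\frac{(K/2)^{N_e}}{N_e!}. \tag{7}$$

Here $O_N(c)=O_N(-c)$ counts the orientations of $N$ with divergence $c$. The correspondence holds separately for each $N$.

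We need one counting fact, proved by path reversal as in Ref. [15]:

$$O_N(\delta_x+\delta_{x'}-2\delta_p)\le O_N(\delta_x-\delta_{x'}). \tag{8}$$

The sites may coincide. To prove it, attach a dangling half-edge at $x$ and another at $x'$ to represent the sources. At every site other than $p$, pair the incoming half-edges with the outgoing ones. Orientations of either kind admit the same number of such pairings. Fix a pairing. In an orientation of the first kind, the trail entering at $x'$ must end at $p$. Reversing that trail is an injection into orientations of the second kind.

## III. RESULTS

**Anisotropy exponents.** Put $I=I_0(6K+1)$, where $I_0$ is the modified Bessel function. Our first result is that, for all $L$, $K$ and $0<h\le1$,

$$\boxed{\;1-\frac{h\,\partial_hM}{M}\;\le\;\min\Big\{16I^2\,\frac{M_2^2}{hM},\ 24I\,\frac{M_3}{h}\Big\}.\;} \tag{9}$$

Replacing $M_q$ by $M^q$ gives the tree bound of Aizenman and Fröhlich [10], up to a constant. We start from their intersection estimate, but retain the repulsion between the walks that leave the intersection point.

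By Eqs. (3) and (4), $\sum_y(\langle z_x\bar z_y\rangle-\langle z_xz_y\rangle)=2M/h$. Together with Eq. (5), this gives

$$V\Big(\frac Mh-\partial_hM\Big)=\sum_{x,y}\big(M^2-\langle z_xz_y\rangle\big)\le\frac{h^2}{4}\int\rho(\gamma)\rho(\gamma')\,\mathbf 1[\gamma\cap\gamma'\ne\emptyset]. \tag{10}$$

Both ends of both walks are now free.

An *arm* at a site $p$ is either empty, with weight 1, or a walk that starts at a neighbor of $p$ and avoids $p$, with an extra factor $K/2$. Let $X_q$ be the integral of $\rho$ over $q$ arms at $p$.

In Eq. (3) for $M_q=\langle z_p^q\rangle$, keep only walks that never return to $p$. Their $q$ initial holding times fill a simplex of volume $1/q!$. Integrating over $\theta_p$ shows that changing $s_p$ within $[0,1]$ changes $Z(s)$ by a factor of at most $I$. Thus

$$X_q\le q!\,I\,(2/h)^qM_q . \tag{11}$$

A walk through $p$, cut at its first and last visits to $p$, consists of two arms and a walk from $p$ to $p$. By Eq. (4), the middle piece integrates to $1-\langle\zeta_p^2\rangle_s\le1$. If $\sigma$ denotes a further arm at $p$, we conclude that

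$$\int_{\gamma\ni p}\rho(\gamma)\le X_2,\qquad \int_{\gamma\ni p}\int_\sigma\rho(\gamma,\sigma)\le X_3. \tag{12}$$

Summing over a common site $p$ bounds the integral in Eq. (10) by $VX_2^2$. With Eq. (11), this proves the first half of Eq. (9).

For the second half, let $p$ be the last site along $\gamma'$ that lies on $\gamma$. The part of $\gamma'$ after its last visit to $p$ is an arm $\sigma$ disjoint from $\gamma$. Integrating $\rho(\gamma')$ over the earlier part gives at most

$$\rho(\sigma)\,\frac2h\,\langle\zeta_p\rangle_{1-t^\sigma}\le\rho(\sigma)\,\frac{2M}{h}.$$

By Eq. (5), $\rho(\gamma)\rho(\sigma)\le\rho(\gamma,\sigma)$. The integral in Eq. (10) is therefore at most $V(2M/h)X_3$, and Eq. (11) completes the proof.

Now fix a temperature at which $\chi\to\infty$ as $L\to\infty$, and set $\mu=h/M$. The left side of Eq. (9) equals $d\ln\mu/d\ln h$. Since $M_3\le M^3$, we have $\mu^2\partial_h\mu\le24Ih$, and so

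$$\mu(h)^3\le(2/\chi)^3+36Ih^2 .$$

Also $\mu(1)\ge1$. Integrating Eq. (9) from $\epsilon$ to 1 then gives

$$\liminf_{L\to\infty}\int_\epsilon^1\frac{M_2^2}{hM}\frac{dh}{h}\ge\frac1{48I^2}\ln\frac1{36I\epsilon^2},\qquad
\liminf_{L\to\infty}\int_\epsilon^1\frac{M_3}{h}\frac{dh}{h}\ge\frac1{72I}\ln\frac1{36I\epsilon^2}. \tag{13}$$

Hence neither $M_2^2/(hM)$ nor $M_3/h$ can tend to zero with $h$ in infinite volume. This conclusion uses no scaling hypothesis. In the notation of Eq. (1) it reads

$$\Delta_2\le\tfrac32,\qquad \Delta_3\le3-\Delta_1\le\tfrac52 . \tag{14}$$

Both anisotropies are therefore relevant.

**Correlation-length exponent.** Our second result is that, at $h=0$,

$$\boxed{\;\frac{6F^4\sin^2k}{\tau}\;\le\;\partial_K\chi\;\le\;\frac32\,\tau .\;} \tag{15}$$

The upper bound is a standard consequence of Eq. (6). The lower bound applies the Cauchy–Schwarz inequality to a duplicated sum, as Regev and Stephens-Davidowitz did for lattice Gaussians [14]. The new step is the choice of a test vector with charge two at the bond.

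Define

$$A=O_N(\delta_x-\delta_y+\delta_u-\delta_v),\quad B=O_N(\delta_x-\delta_y-\delta_u+\delta_v),\quad C=O_N(\delta_x+\delta_y-\delta_u-\delta_v).$$

Equation (7) gives three identities:

$$\frac{\partial G(x,y)}{\partial K_{uv}}=\frac12\sum_Nw\,(A-B)^2,\qquad \langle z_xz_y\bar z_u\bar z_v\rangle=\sum_Nw\,C^2, \tag{16}$$

$$G(x,v)G(y,u)-G(x,u)G(y,v)=\sum_Nw\,(A-B)\,C. \tag{17}$$

Lattice symmetry gives $\partial_K\chi=3\sum_{x,y}\partial G(x,y)/\partial K_{uv}$.

Multiply Eq. (17) by $\sin k(x_1-y_1)$ and sum over $x$ and $y$. The left side becomes $2F^2\sin k$. Cauchy–Schwarz in $(x,y,N)$ then gives $4F^4\sin^2k\le\frac23(\partial_K\chi)\,\tau$, which is the lower bound. For the upper bound, Eq. (6) gives

$$\frac{\partial G(x,y)}{\partial K_{uv}}\le\tfrac12\big[R(xv,uy)+R(xu,vy)\big]=\tfrac12\langle z_xz_y\bar z_u\bar z_v\rangle ,$$

and we sum over $x$ and $y$.

With Eq. (1), Eq. (15) becomes

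$$1+\Delta_2-4\Delta_1\le1/\nu\le3-\Delta_2 . \tag{18}$$

In particular, the relative slope $\partial_K\chi/\chi$ must grow as a power of $L$ whenever $\Delta_2-2\Delta_1>\eta$. This criterion involves only magnetic exponents.

**Pivotal edges.** Let $\chi'_{\rm piv}$ be the part of $\partial_K\chi$ coming from those $N$ in Eq. (16) that do not connect $u$ to $v$. Then $K\chi'_{\rm piv}/\chi$ is the mean number of edges of the double current whose removal separates its two sources. Our third result is

$$\boxed{\;\chi'_{\rm piv}/\chi\;\le\;3\,(2/K)^{1/2}\,L^{3/4}\,\chi^{1/2}.\;} \tag{19}$$

The proof doubles each source twice by Cauchy–Schwarz, in the spirit of Lawler's moment bounds for random-walk intersections [16], and then counts orientations.

Suppose $u$ and $v$ are disconnected in $N$. Then $B\neq0$ forces $x$ into the cluster of $u$ and $y$ into the cluster of $v$. In that case $A=0$, and reversing the cluster of $v$ shows $B=C$. Exchanging $x$ and $y$ handles the terms with $A\neq0$. So $\chi'_{\rm piv}=3S$, where $S$ is the total weight, summed over $x$ and $y$, of the following pairs: the red divergence is $\delta_x-\delta_u$, the blue divergence is $\delta_y-\delta_v$, and $u$ is not connected to $v$.

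Condition on the cluster $\mathcal C$ of $u$. Outside it, the two colors are independent currents on the same graph. Hence

$$S=\sum_{\mathcal C}m(\mathcal C)\,Y_{\mathcal C},\qquad Y_{\mathcal C}=\sum_yG_{\mathcal C^c}(y,v).$$

Here $G_{\mathcal C^c}$ is the correlation with $\mathcal C$ deleted, taken to be zero if an argument lies in $\mathcal C$. The weight $m(\mathcal C)$ is computed with the blue current sourceless, so $\sum m=\chi$. Thus $S^2\le\chi\sum mY^2$.

The second factor of $Y$ puts a red source pair outside $\mathcal C$. Conditioning instead on the cluster $\mathcal D$ of $v$ gives

$$\sum_{\mathcal C}mY^2=\sum_{\mathcal D}\tilde m(\mathcal D)\,\tilde Y_{\mathcal D},\qquad \tilde Y_{\mathcal D}=\sum_xG_{\mathcal D^c}(x,u).$$

The weight $\tilde m$ has one red and one blue source pair, both ending at $v$, so $\sum\tilde m=\chi^2$. A second use of Cauchy–Schwarz yields

$$S^4\le\chi^4Q,\qquad Q=\sum_{\mathcal D}\tilde m\,\tilde Y^2. \tag{20}$$

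In each term of $Q$, the cluster of $u$ contains a red source $x$ and a blue source $x'$. The distinct cluster of $v$ contains a red source $y$ and a blue source $y'$. Add two edges on the bond $uv$, which multiplies $w$ by $K^2/8$. On the new multigraph put

$$O_2=O_N(\delta_x+\delta_{x'}-\delta_y-\delta_{y'}),\qquad O_0=O_N(\delta_x-\delta_{x'}+\delta_y-\delta_{y'}).$$

The two orientation counts in Eq. (7) for the old multigraph equal $O_2$ and $O_0/2$. The term therefore equals $(4/K^2)\,w\,O_2O_0$.

Call a bond a *neck* if it carries exactly two edges and its removal separates $\{x,x'\}$ from $\{y,y'\}$. The bond $uv$ is a neck. If there are $n$ necks, they cut the cluster into a chain of $n+1$ pieces. In $O_2$ each neck carries flux two and has one allowed orientation. In $O_0$ it carries flux zero and has two. Applying Eq. (8) to each piece gives

$$2^nO_2\le O_0 .$$

Sum over the $V$ translates of $uv$. Each multigraph occurs at most $n$ times, and $n2^{-n}\le1/2$. By Eqs. (7) and (6),

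$$VQ\le\frac2{K^2}\sum_{x,x',y,y'}\sum_Nw\,O_0^2=\frac2{K^2}\Big\langle\Big|\sum_xz_x\Big|^4\Big\rangle\le\frac4{K^2}V^2\chi^2 .$$

Inserting this in Eq. (20) proves Eq. (19).

At $T_c$ the right side of Eq. (19) scales as $L^{7/4-\eta/2}$. If pivotal edges carry a fraction $L^{-o(1)}$ of the slope, it follows that $\nu\ge4/7$. We have not proved that hypothesis. It could fail, for example if the double current percolates at temperatures above $T_c$. Equation (19) is unconditional, but $\nu\ge4/7$ is not.

Table I compares the bounds with published estimates.

**TABLE I.** Bounds on exponents of the 3D XY model, in the notation of Eq. (1). Entries marked with an asterisk use $\Delta_1=0.519088(22)$ and $\Delta_2=1.23629(11)$ from Ref. [4].

| Quantity | Standard inequalities | This work | Numerical estimate |
|---|---|---|---|
| $\Delta_2$ | $\le4\Delta_1\le4$ | $\le3/2$ | $1.23629(11)$ [4] |
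| $\Delta_3$ | $\le9\Delta_1\le9$ | $\le3-\Delta_1\le5/2$ | $2.1085(20)$ [5] |
| $1/\nu$ | no positive lower bound | $\ge1+\Delta_2-4\Delta_1\simeq0.16^*$ | $1.48872(5)$ [3] |
| pivotal exponent | $\le2-\eta$ | $\le7/4-\eta/2\simeq1.73^*$ | – |

## IV. CONCLUSION

We have proved Eqs. (9), (15) and (19) for the XY model on every periodic cubic lattice with $L\ge3$. With the usual scaling forms and the known lower bounds, they give $1\le\Delta_2\le3/2$ and $3/2\le\Delta_3\le5/2$. They also bound $1/\nu$ on both sides by magnetic exponents. The bounds are far too wide to decide between $\nu_{\rm exp}$ and current theory, for which Refs. [3,4] remain the best evidence. Controlling the non-pivotal terms of Eq. (16) would turn Eq. (19) into an explicit bound on $\nu$ itself.

## References

1. J. A. Lipa *et al.*, Phys. Rev. B **68**, 174518 (2003).
2. T.-Y. Lan, Y.-D. Hsieh and Y.-J. Kao, arXiv:1211.0780.
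3. M. Hasenbusch, arXiv:2507.19265.
4. S. M. Chester *et al.*, J. High Energy Phys. **06** (2020) 142.
5. M. Hasenbusch and E. Vicari, Phys. Rev. B **84**, 125136 (2011).
6. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
7. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.*, 127; V. Rivasseau, *ibid.*, 145.
8. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
9. D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).
10. M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); J. Fröhlich, Nucl. Phys. B **200**, 281 (1982).
11. M. Aizenman and R. Graham, Nucl. Phys. B **225**, 261 (1983); M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).
12. H. Duminil-Copin and R. Panis, arXiv:2404.05700; X. Li, W. Mei and A. Xia, arXiv:2612.27027.
13. L. D'Alimonte and P. Lammers, arXiv:2603.28734.
14. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
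15. D. van Engelenburg and M. Lis, arXiv:2110.09465.
16. G. F. Lawler, *Intersections of Random Walks* (Birkhäuser, 1991).
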